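\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{known}{Chung--Goldwasser and Plagne--de Roton Theorem}

\newcommand{\Acal}{{\mathcal A}}
\newcommand{\Bcal}{{\mathcal B}}

\title[Maximal sets with no solution to $x+y=kz$]{Maximal sets with no solution to $x+y=kz$ for real $k\geq 2.7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every real $k\geq 2.7$, the largest measure of a subset of $[0,1]$ containing no solution to $x+y=kz$. It is attained by a union of three intervals. This was known for $k\geq4$ (Chung and Goldwasser) and for $k=3$ (Plagne and de Roton). For $2.7\leq k\leq 4$ we also solve the inverse problem, with a stability estimate of optimal order. Finally, we show that the three intervals are not extremal for $k=2.42$.
\end{abstract}

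\maketitle

\section{Introduction}

Let $k>2$ be a real number. A set $A$ of reals is \emph{$k$-sum-free} if there are no $x,y,z\in A$, distinct or not, with $x+y=kz$. For integral $k$, the largest $k$-sum-free subsets of $\{1,\dots,n\}$ are well understood. When $k=3$ and $n$ is large, the odd numbers are extremal \cite{CG2}. When $k\geq4$, the extremal sets are close to a union of three intervals \cite{BHKLS}. The problem in $\{-n,\dots,n\}$ was treated recently in \cite{HO}.

The three intervals come from the continuous problem, which Chung and Goldwasser \cite{CG} posed for real $k$: how large can the Lebesgue measure $\mu$ of a $k$-sum-free subset of $[0,1]$ be? Put $D=k^4-2k^2-4$ and
$$
f_1=1,\qquad f_2=\frac{2(k^2-2)}{D},\qquad f_3=\frac4D,\qquad e_i=\frac{2f_i}{k},\qquad I_i=(e_i,f_i).
$$
We have $ke_i=2f_i$ for all $i$, and $kf_i=e_{i-1}+e_3$ for $i=2,3$. Hence $\Acal_k=I_1\cup I_2\cup I_3$ is $k$-sum-free. Its measure is
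$$
m_k=\frac{(k-2)(k^4-4)}{k(k^4-2k^2-4)},
$$
and in particular $m_3=77/177$.

Chung and Goldwasser proved that $\Acal_k$ is extremal for real $k\geq4$ and conjectured the same for $k=3$. Matolcsi and Ruzsa \cite{MR} obtained the bound $28/57$ in that case, and Plagne and de Roton \cite{PR} then proved the conjecture. To our knowledge, no other value of $k>2$ has been settled.

\begin{known}
If $k\geq4$ or $k=3$, every measurable $k$-sum-free subset of $[0,1]$ has measure at most $m_k$. Up to a null set, only $\Acal_k$ attains this bound.
\end{known}

Our main result fills the gap between $3$ and $4$ and goes below $3$.

\begin{thm}\label{main}
Let $k\geq2.7$ be real and let $A$ be a measurable $k$-sum-free subset of $[0,1]$. Then $\mu(A)\leq m_k$.
\end{thm}

We then prove a quantitative inverse theorem, which strengthens the uniqueness statement even for $k=3$. The subsets of $\Acal_k$ show that its linear rate is best possible.

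\begin{thm}\label{inverse}
There is an absolute constant $C$ such that, if $2.7\leq k\leq4$ and $A$ is a measurable $k$-sum-free subset of $[0,1]$, then
$$
\mu(A\,\Delta\,\Acal_k)\leq C\,(m_k-\mu(A)).
$$
If $\mu(A)=m_k$, then $A$ is contained in the closure of $\Acal_k$.
\end{thm}

The constant $2.7$ cannot be lowered very far.

\begin{thm}\label{counter}
For $k=2.42$, there is a $k$-sum-free subset of $[0,1]$ of measure $0.2844$, whereas $m_k=0.2829\dots$
\end{thm}

Thus the infimum of the $k_0>2$ such that $\Acal_k$ is extremal for all $k\geq k_0$ lies between $2.42$ and $2.7$. We have not determined it, and we have no reason to think that $2.7$ is its value.

As in \cite{BHKLS,PR}, we remove the upper part of the set and iterate. The central lemma of \cite{PR} says, in our notation and for $k=3$, that if $\sup A=1$, $\inf A=a$ and $A$ fills enough of $[2/k,1]$, then $A$ has measure at most $1-2/k$ above $(2/k+a)/k$. This is false for $\sqrt6\leq k<3$, as is shown, for small $a>0$, by
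\begin{equation}\label{obstacle}
\{a\}\cup\left(\frac{1+a}{k},\frac{3+a}{k^2}\right)\cup\left(\frac2k,1\right].
\end{equation}
We show that the conclusion does hold when every final segment of $A$ is dense enough, and that one can always reduce to this case. The main tools are a recent sumset inequality of Franchi, Gowers and Yip \cite{FGY} and an elementary estimate on the gaps of $A$ (Lemma \ref{gaps}).

\section{Notation and prerequisites}

Except in the last section, we assume $2.7\leq k\leq4$, and all implied constants are absolute. We write $X+Y$ for the sumset and $\alpha\cdot X$ for the dilate. An interval $[x,y]$ with $y<x$ is empty. A set is \emph{simple} if it is a non-empty finite union of compact intervals of positive length.

We shall use three known sumset inequalities.

\begin{lem}[Ruzsa \cite{Ruz}]\label{ruzsa}
If $X$ is a non-empty compact set of reals, then $\mu(X+X)\geq\min(3\mu(X),\mu(X)+\operatorname{diam}X)$.
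\end{lem}

The second one is the continuous form of Mann's theorem.

\begin{lem}[Macbeath \cite{Mac}, see also \cite{Nat}]\label{mann}
Let $X\subset[0,\infty)$ be compact and let $0<\theta\leq1/2$. If $\mu(X\cap[0,u])\geq\theta u$ for all $u\in[0,T]$, then $\mu((X+X)\cap[0,T])\geq2\theta T$.
\end{lem}

For the third, put $\operatorname{disc}(X)=\sup_J\,(2\mu(X\cap J)-\mu(J))$, where $J$ runs over all bounded intervals.

\begin{lem}[Franchi--Gowers--Yip {\cite[Section 3.2]{FGY}}]\label{fgy}
If $X$ and $Y$ are simple and $\operatorname{disc}(X)=\operatorname{disc}(Y)=\delta$, then
$$
\mu(X+Y)\geq2\mu(X)+2\mu(Y)-2\delta.
$$
\end{lem}

The next lemma is due to Matolcsi and Ruzsa \cite{MR} for $k=3$, and their proof carries over.

\begin{lem}\label{mr}
If $A\subset[a,r]$ is compact and $k$-sum-free, with $0\leq a\leq r$, then
$$
\mu(A)\leq\max\left(\frac{r-a}{2},\frac{(k-1)r-a}{k+1}\right).
$$
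\end{lem}

\begin{proof}
We may assume that $a=\min A$, $r=\max A$ and $\mu(A)>(r-a)/2$. Lemma \ref{ruzsa} gives $\mu(A+A)\geq\mu(A)+r-a$. The sets $A+A$ and $k\cdot A$ are disjoint subsets of $[2a,kr]$, so $(k+1)\mu(A)+r-a\leq kr-2a$.
\end{proof}

We fix the notation
$$
\ell=\frac{k-2}{k},\quad \kappa=\frac1{k+2},\quad M=(k-1)\kappa,\quad \omega=\frac{k\kappa}{k-1},\quad \lambda=\frac{k^2(k-2)}{D},
$$
so that $m_k=\ell+2\lambda/k$ and $M\leq1/2$.

\begin{lem}\label{gaps}
Let $A$ be compact and $k$-sum-free, and let $x_0<x_1$ belong to $A$. Then
$$
\mu\left(A\cap\left[\frac{x_0}{k-1},\frac{x_1}{k-1}\right]\right)\leq\omega\,\mu([x_0,x_1]\setminus A).
$$
\end{lem}

\begin{proof}
Let $A'=(k-1)\cdot A$. For $x\in A$ and $y\in A'$, the point $x+(y-x)/k$ is not in $A'$, since otherwise $x+y/(k-1)\in k\cdot A$. Taking $y=x$ shows that $A'$ is disjoint from $A$.

Let $(x,x')$ be a component of $[x_0,x_1]\setminus A$ and let $S=A'\cap(x,x')$. The three sets
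$$
S,\qquad x+\frac1k\cdot(S-x),\qquad x'+\frac1k\cdot(S-x')
$$
lie in $(x,x')$. The first is disjoint from the other two by the above. Since $k>2$, the second lies in the left half of $(x,x')$ and the third in the right half. Hence $(1+2/k)\mu(S)\leq x'-x$. We sum over the components and divide by $k-1$.
\end{proof}

We end with the numerical facts that we need. In each of the next four inequalities, the left side decreases and the right side increases on $[2.7,4]$. It is therefore enough to check $k=2.7$, for which the values are given.
\begin{align}
7(4-k)^2&\leq10(k-1)(k-2) &&(11.83,\ 11.9),\label{n1}\\
36(k+2)(4-k)&\leq85(k+1)(k-2) &&(219.96,\ 220.15),\label{n2}\\
(4-k)\left(\frac4k-1+\omega\right)&\leq\frac{k(k-2)}{k-1} &&(1.06\dots,\ 1.11\dots),\label{n3}\\
\frac{4-k}{k}+\frac{k}{k-1}&\leq\frac{(k-2)(k^2-2)}{k-1} &&(2.06\dots,\ 2.17\dots).\label{n4}
\end{align}
Next, the quantities
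$$
7k^2(k-2)-D=4-k^2(k-3)(k-4),\qquad D-6k^2(k-2)=k^2((k-3)^2+1)-4
$$
are positive on $[2.7,4]$, so $1/7<\lambda<1/6$. It follows that
\begin{equation}\label{slopes}
m_k-M>\frac{9k-24}{7k(k+2)}>0,\qquad k\lambda-M>\frac{k^2-5k+7}{7(k+2)}>0.
\end{equation}

\section{Two central lemmas}

In this section $A\subset(0,\infty)$ is simple and $k$-sum-free, with $a=\min A$ and $b=\max A$. We measure distances from the top of $A$, setting
$$
B=\left\{\frac{b-x}{\ell b}:x\in A\right\},\qquad N(u)=\mu(B\cap[0,u]).
$$
The interval $[2b/k,b]$ becomes $[0,1]$, we have $0\in B$, and
\begin{equation}\label{free}
u+v\neq k(w-1)\qquad\text{for all }u,v,w\in B.
\end{equation}
In particular $1\notin B$.

Let $\sigma(u)=2N(u)-u$, and choose $0\leq s\leq t\leq1$ maximizing $\delta=\sigma(t)-\sigma(s)$. Then $\delta>0$, the point $s$ is the left end of a component of $B$, and $t$ is the right end of a component. We put
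$$
L=t-s,\qquad h=\mu([s,t]\setminus B),\qquad \tau=\frac{k}{k-1},\qquad \tau'=\frac{k+t}{k-1}.
$$
Thus $\delta=L-2h$, $k(\tau-1)=\tau$ and $k(\tau'-1)=\tau'+t$.

The first central lemma bounds the measure of $B$ up to $\tau'$.

\begin{lem}\label{upper}
If $N(u)\geq Mu$ for all $u\in[0,\tau]$, then
$$
N(\tau')\leq1-\kappa s-2\kappa(1-t)-(1-\omega)h.
$$
\end{lem}

\begin{proof}
Put $p=-\sigma(s)$ and $q=\sigma(t)-\sigma(1)$. Both are non-negative by the maximality of $\delta$, and
$$
2N(1)=1+\delta-p-q,\qquad 2N(t)=t+\delta-p.
$$
Let $\beta=\mu(B\cap[1,\tau])$ and $\gamma=(k-2)\kappa(1-t)$. We first prove that
\begin{equation}\label{beta}
\beta\leq\frac{2p}{k}+\frac{q+\gamma}{2}.
\end{equation}
By \eqref{free}, for every $y\geq0$,
\begin{equation}\label{basic}
k\,\mu(B\cap[1,1+y/k])\leq y-\mu((B+B)\cap[0,y]).
\end{equation}
The sets $B\cap[0,1]$ and $B\cap[0,t]$ are simple, and both have discrepancy $\delta$. We distinguish three cases.

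\medskip
\noindent\underline{Case 1}: $(4-k)q\leq k\gamma$.

We apply Lemma \ref{fgy} with $X=Y=B\cap[0,1]$, and \eqref{basic} with $y=2\geq\tau$. This gives
$$
k\beta\leq2-4N(1)+2\delta=2(p+q),
$$
and \eqref{beta} follows.

\medskip
In the other two cases $k<4$ and $q>k\gamma/(4-k)$, so that
\begin{equation}\label{qlarge}
\frac{q+\gamma}{2}\geq\frac{2\gamma}{4-k}\qquad\text{and}\qquad\frac{q+\gamma}{2}\geq\frac qk+\frac{\gamma}{4-k}.
\end{equation}

\medskip
\noindent\underline{Case 2}: $(4-k)q>k\gamma$ and $t\leq2/7$.

By Lemma \ref{mann} and \eqref{basic} with $y=\tau$, and then by \eqref{n1},
$$
\beta\leq\frac{(1-2M)\tau}{k}=\frac{(4-k)\kappa}{k-1}\leq\frac{10(k-2)\kappa}{7(4-k)}\leq\frac{2\gamma}{4-k}.
$$
The first inequality of \eqref{qlarge} gives \eqref{beta}.

\medskip
\noindent\underline{Case 3}: $(4-k)q>k\gamma$ and $t>2/7$.

Let $w=1+(1+t)/k$. We apply Lemma \ref{fgy} to $B\cap[0,1]$ and $B\cap[0,t]$, and \eqref{basic} with $y=1+t$, to get
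$$
k\,\mu(B\cap[1,w])\leq1+t-2N(1)-2N(t)+2\delta=2p+q.
$$
Let $S=B\cap[w,\tau]$. If $1+t\geq\tau$, then $w\geq\tau$ and $\mu(S)=0$. Otherwise $S$ and $k\cdot(S-1)$ both lie in $[1+t,\tau]$, and they are disjoint by \eqref{free} with $u=0$. Since $t>2/7$, we then have
$$
(k+1)\mu(S)\leq\frac1{k-1}-t\leq\frac{10}{17}-t\leq\frac{36}{85}(1-t).
$$
In both situations \eqref{n2} gives $\mu(S)\leq\gamma/(4-k)$. The second inequality of \eqref{qlarge} completes the proof of \eqref{beta}.

\medskip
We now apply Lemma \ref{gaps} to the points $b(1-\ell t)$ and $b$ of $A$. In terms of $B$, it says that
$$
N(\tau')-N(\tau)\leq\omega(t-N(t))=\omega\left(\frac{s+p}{2}+h\right).
$$
Moreover,
$$
N(1)=1-\frac{s+(1-t)+p+q}{2}-h.
$$
Adding these two relations to \eqref{beta}, we obtain
$$
N(\tau')\leq1-2\kappa(1-t)-(1-\omega)h-\frac{1-\omega}{2}\,s+\frac12\left(\frac4k-1+\omega\right)p.
$$
Finally, $N(s)\geq Ms$ means that $p\leq(4-k)\kappa s$. Hence, by \eqref{n3},
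$$
\left(\frac4k-1+\omega\right)p\leq\frac{k(k-2)}{k-1}\,\kappa s=(1-\omega-2\kappa)s,
$$
and the lemma follows.
\end{proof}

The second central lemma replaces the one from \cite{PR}. Its density hypothesis excludes sets such as \eqref{obstacle}.

\begin{lem}\label{central}
Suppose that $\mu(A\cap[x,b])>M(b-x)$ for all $x\in[a,b)$, and let $\rho=(2b/k+a)/k$. Then
$$
\mu(A\cap[\rho,b])\leq\ell b-\frac1{20}\,\mu([2b/k,b]\setminus A).
$$
\end{lem}

\begin{proof}
Let $v=\max B$. The hypothesis says that $N(u)>Mu$ for $0<u\leq v$. The point $\rho$ corresponds to $w_0=1+(1+v)/k$, so we must prove that
\begin{equation}\label{goal}
N(w_0)\leq1-\frac{1-N(1)}{20}.
\end{equation}
This is clear if $\mu(B)\leq M\tau=1-2\kappa$. We may therefore assume that $\mu(B)>M\tau$. Then $N(u)\geq Mu$ on the whole of $[0,\tau]$, and Lemma \ref{upper} applies.

Let $Z=\{\xi\geq0:\tau'+\xi\in B\}$. For $\xi,\xi'\in Z$, \eqref{free} shows that $t-(\xi'-k\xi)\notin B$. As in \cite{MR,PR}, fixing one of the two variables gives
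\begin{equation}\label{windows}
\mu(Z\cap[k\xi,k\xi+L])\leq h,\qquad \mu\left(Z\cap\left[\frac{\xi-L}{k},\frac{\xi}{k}\right]\right)\leq\frac hk\qquad(\xi\in Z).
\end{equation}

We claim that, if $Z$ is non-empty,
\begin{equation}\label{claim}
\max Z<k\min Z+L.
\end{equation}
Suppose not. Let $\xi_1=\min Z$, and let $\xi_2$ be the least element of $Z$ with $\xi_2\geq k\xi_1+L$. Write
$$
\xi_2=k(\xi_1+x)+L,\qquad d=(k-1)\xi_1,\qquad y=\mu(Z\cap[\xi_1,k\xi_1]),
$$
so that $x\geq0$ and $y\leq d$. Since $M\tau'=\kappa(k+t)$, Lemma \ref{upper} gives $N(\tau')-M\tau'\leq\kappa L-(1-\omega)h$. The hypothesis then yields
$$
M\xi<\kappa L-(1-\omega)h+\mu(Z\cap[0,\xi])\qquad(\xi\in Z).
$$
We use this at $\xi_1$, and then at $\xi_2$, where $\mu(Z\cap[0,\xi_2])\leq y+h$ by \eqref{windows}. After division by $\kappa$ we get
\begin{align}
d+\frac{k^2-2}{k-1}\,h&<L,\label{first}\\
kd+k(k-1)x+(k-2)L&<(k+2)y+\frac{k}{k-1}\,h.\label{second}
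\end{align}
By \eqref{windows} applied to $\xi_2$, the interval $J=[\xi_1+x,\xi_1+x+L/k]$ satisfies $\mu(Z\cap J)\leq h/k$.

If $J\subset[\xi_1,k\xi_1]$, then $y\leq d-(L-h)/k$, and \eqref{second} gives
$$
2L\leq\left(k-1+\frac2k\right)L<2d+\left(\frac{k+2}{k}+\frac{k}{k-1}\right)h\leq2d+4h.
$$
This contradicts \eqref{first}, because $k^2-2\geq2(k-1)$.

Otherwise $y\leq x+h/k$. Using also $y\leq d$, we have
$$
(k+2)y=(2k-2)y+(4-k)y\leq(2k-2)d+(4-k)\left(x+\frac hk\right).
$$
Since $4-k\leq k(k-1)$, inequalities \eqref{second} and \eqref{n4} give
$$
(k-2)L<(k-2)d+\left(\frac{4-k}{k}+\frac{k}{k-1}\right)h\leq(k-2)\left(d+\frac{k^2-2}{k-1}\,h\right).
$$
This again contradicts \eqref{first}, and \eqref{claim} is proved.

If $Z$ is non-empty, let $\xi=\max Z=v-\tau'$. By \eqref{claim} and \eqref{windows}, we have $\mu(Z\cap[0,\xi/k])\leq h/k$. As $w_0=\tau'+\xi/k+(1-t)/k$, it follows that
$$
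N(w_0)\leq N(\tau')+\frac hk+\frac{1-t}{k}.
$$
This is also true if $Z$ is empty. By Lemma \ref{upper},
$$
N(w_0)\leq1-\kappa s-\left(2\kappa-\frac1k\right)(1-t)-\left(1-\omega-\frac1k\right)h.
$$
The three coefficients are at least $1/20$ on $[2.7,4]$, and $1-N(1)\leq s+(1-t)+h$. This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first remove the density hypothesis by truncating the set.

\begin{lem}\label{peel}
Let $A\subset(0,r]$ be simple and $k$-sum-free, with $a=\min A$. There is $b\in(a,r]$ such that, with $\rho=(2b/k+a)/k$,
\begin{align}
\mu(A)&\leq M(r-b)+\mu(A\cap[a,b]),\label{cut}\\
\mu(A\cap[a,b])&\leq\ell b-\frac1{20}\,\mu([2b/k,b]\setminus A)+\mu(A\cap[a,\rho]).\label{step}
\end{align}
\end{lem}

\begin{proof}
Let $b$ be the least point of $[a,r]$ at which $x\mapsto\mu(A\cap[a,x])-Mx$ attains its maximum. Then \eqref{cut} holds. Since $0<M<1$, the point $b$ is the right end of a component of $A$. Thus $A\cap[a,b]$ is simple, and it satisfies the hypothesis of Lemma \ref{central}.
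\end{proof}

Put $a_*=4/(k(k^2-2))$. The following lemma will be applied to the lower part of the set.

\begin{lem}\label{two}
There is an absolute constant $c>0$ such that, in the setting of Lemma \ref{peel},
$$
\mu(A)\leq\lambda(kr-a)-c\,(r-b)-c\,|a-a_*b|.
$$
\end{lem}

\begin{proof}
By \eqref{cut} and \eqref{slopes}, it is enough to prove that
$$
\mu(A\cap[a,b])\leq\lambda(kb-a)-c\,|a-a_*b|.
$$
After a dilation we may assume $b=1$. Consider the following affine functions of $a$, in which $\rho=(2/k+a)/k$:
\begin{gather*}
\Lambda=\lambda(k-a),\qquad g_1=\ell+\frac{\rho-a}{2},\\
g_2=\ell+\frac{(k-1)\rho-a}{k+1},\qquad g_3=\ell+\rho-a.
\end{gather*}
At $a=a_*$ we have $\rho=ka_*/2$ and $g_1<g_2=g_3=\Lambda=k(k-2)/(k^2-2)$.

Suppose that $a\leq a_*$. By \eqref{step} and Lemma \ref{mr}, $\mu(A\cap[a,1])\leq\max(g_1,g_2)$. Comparing slopes,
$$
\Lambda-g_2=\left(\lambda-\frac1{k(k+1)}\right)(a_*-a)\geq\left(\frac17-\frac19\right)(a_*-a).
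$$
The function $\Lambda-g_1$ is positive on $[0,a_*]$, since it is positive at $a_*$ and its value at $0$ is $((k-1)^4-4k+3)/(k^2D)>0$.

Suppose now that $a\geq a_*$. If $\rho\geq a$, then \eqref{step} gives $\mu(A\cap[a,1])\leq g_3$, and
$$
\Lambda-g_3=\left(1-\frac1k-\lambda\right)(a-a_*)\geq\frac13(a-a_*).
$$
If $\rho<a$, then $\mu(A\cap[a,1])\leq\min(\ell,1-a)$. The function $\Lambda-\min(\ell,1-a)$ is least at $a=2/k$, where it equals $4\ell/D>0$.

Since $k$ ranges over a compact interval, all these positive quantities are bounded below by an absolute constant. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $k>4$ is in \cite{CG}, so let $k\leq4$. We may assume that $\mu(A)>0$. Note that $0\notin A$.

We first reduce to simple sets. Given $\varepsilon>0$, choose a non-empty compact $K\subset A$ with $\mu(A\setminus K)<\varepsilon$. The quantity $|x+y-kz|$ is bounded away from $0$ on $K^3$. Covering $K$ by finitely many sufficiently short intervals, we obtain a simple $k$-sum-free set $A'\subset(0,1]$ with $\mu(A\,\Delta\,A')<2\varepsilon$. We may thus assume that $A$ is simple.

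Apply Lemma \ref{peel} with $r=1$ and let $R=A\cap[a,\rho]$. Either $R$ is null or, up to one point, it is a simple set with minimum $a$. Hence Lemma \ref{two} gives
$$
\mu(R)\leq\lambda(k\rho-a)=\frac{2\lambda b}{k}.
$$
Since $m_k=\ell+2\lambda/k$, inequalities \eqref{cut} and \eqref{step} yield
\begin{multline}\label{defect}
m_k-\mu(A)\geq(m_k-M)(1-b)+\frac1{20}\,\mu([2b/k,b]\setminus A)\\
+\bigl(\lambda(k\rho-a)-\mu(R)\bigr).
\end{multline}
The three terms on the right are non-negative, the first one by \eqref{slopes}.
\end{proof}

\section{The inverse result: proof of Theorem \ref{inverse}}

Let $\Bcal=(a_*,ka_*/2)\cup(2/k,1)$. One checks that $f_2=2/(k(k-a_*))$ and $\Acal_k=(f_2\cdot\Bcal)\cup I_1$. We begin with the sets for which Lemma \ref{two} is nearly sharp.

\begin{lem}\label{stable}
Let $A\subset(0,r]$ be simple and $k$-sum-free, with $a=\min A$, and put $\eta=\lambda(kr-a)-\mu(A)$. Then $a=a_*r+O(\eta)$ and $\mu((r\cdot\Bcal)\setminus A)=O(\eta)$.
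\end{lem}

\begin{proof}
Let $b$ and $\rho$ be given by Lemma \ref{peel}. By Lemma \ref{two}, $b=r+O(\eta)$ and $a=a_*r+O(\eta)$. Hence $\rho=ka_*r/2+O(\eta)$. By \eqref{cut} and \eqref{step},
\begin{multline*}
\frac1{20}\,\mu([2b/k,b]\setminus A)+\mu([a,\rho]\setminus A)\\
\leq M(r-b)+\ell b+\max(\rho-a,0)-\lambda(kr-a)+\eta.
\end{multline*}
The right side is $O(\eta)$, because $\ell+(k/2-1)a_*=\lambda(k-a_*)$. The end-points of $[a,\rho]$ and $[2b/k,b]$ are within $O(\eta)$ of those of the two intervals of $r\cdot\Bcal$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
For the inequality, we may assume as before that $A$ is simple. Put $\eta=m_k-\mu(A)$ and keep the notation of the proof of Theorem \ref{main}. Each term on the right of \eqref{defect} is at most $\eta$. The first two terms give $b=1+O(\eta)$ and $\mu(I_1\setminus A)=O(\eta)$.

If $R$ is null, \eqref{defect} bounds $\eta$ below by an absolute constant, and there is nothing to prove. Otherwise we apply Lemma \ref{stable} to $R$ with $r=\rho$. It gives $a=a_*\rho+O(\eta)$ and $\mu((\rho\cdot\Bcal)\setminus A)=O(\eta)$. Since $k\rho=2b/k+a$, we deduce that $\rho=f_2+O(\eta)$. Therefore $\mu(\Acal_k\setminus A)=O(\eta)$, and
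$$
\mu(A\,\Delta\,\Acal_k)=2\mu(\Acal_k\setminus A)-\eta=O(\eta).
$$

Now let $A$ be measurable with $\mu(A)=m_k$. We conclude as in \cite{PR}. The set $A$ has full measure in each $I_i$. If two sets have full measure in two open intervals, their sumset contains the sum of these intervals. Hence $A$ is disjoint from
\begin{align*}
k\cdot I_2-I_1&=(2f_2-1,e_3),& k\cdot I_3-I_3&=(f_3,e_2),\\
k\cdot I_2-I_2&=(f_2,(k-2/k)f_2),& \tfrac1k\cdot(I_1+I_1)&=(4/k^2,e_1).
\end{align*}
We have $2f_2<1$ because $k^2>6$. The last two intervals overlap because $(k^2-2)^2>4(k+2)$. Thus these four intervals cover the complement in $[0,1]$ of the closure of $\Acal_k$.
\end{proof}

\section{A smaller value of $k$: proof of Theorem \ref{counter}}

Let $k=2.42$ and let $A=J_1\cup\dots\cup J_6$, where the $J_i$ are the open intervals below.
$$
\begin{array}{c|c|c|c}
i&J_i&k\cdot J_i&\text{interval missed by }A+A\\ \hline
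6&(230,278)&(556.6,\,672.76)&(556,674)\\
5&(444,536)&(1074.48,\,1297.12)&(1072,1298)\\
4&(1068,1292)&(2584.56,\,3126.64)&(2584,3128)\\
3&(2898,3503)&(7013.16,\,8477.26)&(7012,8478)\\
2&(5580,5720)&(13503.6,\,13842.4)&(13503,13845)\\
1&(8265,10000)&(20001.3,\,24200)&(20000,\infty)
\end{array}
$$
Let us check the last column; its last row is clear.

For $i=4,5,6$, a sum of two elements of $J_i\cup\dots\cup J_6$ is less than $2\sup J_i$, and every other sum exceeds $\inf J_{i-1}+230$. These are the end-points listed.

For $i=3$, the sums of two elements of $J_3\cup\dots\cup J_6$, and those in $J_2+(J_4\cup J_5\cup J_6)$, are less than $5720+1292=7012$. All others exceed $5580+2898=8478$.

For $i=2$, the sums in $J_1+(J_1\cup J_2)$ exceed $8265+5580=13845$. All others are less than $10000+3503=13503$.

In each row the third column is contained in the fourth, so $A$ is $k$-sum-free. The set $10^{-4}\cdot A$ lies in $[0,1]$ and has measure $0.2844$, while $m_k=0.28293\dots$ \qed

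\begin{thebibliography}{99}

\bibitem{BHKLS} A. Baltz, P. Hegarty, J. Knape, U. Larsson and T. Schoen, \emph{The structure of maximum subsets of $\{1,\dots,n\}$ with no solutions to $a+b=kc$}, Electron. J. Combin. 12 (2005), R19.

\bibitem{CG} F. R. K. Chung and J. L. Goldwasser, \emph{Maximum subsets of $(0,1]$ with no solutions to $x+y=kz$}, Electron. J. Combin. 3 (1996), R1.

\bibitem{CG2} F. R. K. Chung and J. L. Goldwasser, \emph{Integer sets containing no solution to $x+y=3z$}, in The Mathematics of Paul Erd\H{o}s I, Springer, 1997.

\bibitem{FGY} L. Franchi, W. T. Gowers and F. Yip, \emph{Product-free subsets of $(0,1)$}, arXiv:2607.06073 (2026).

\bibitem{HO} P. Hegarty and D. Ognissanti, \emph{On $k$-sum-free subsets of $\{-n,\dots,n\}$}, arXiv:2611.41617 (2026).

\bibitem{Mac} A. M. Macbeath, \emph{On measure of sumsets III. The continuous $(\alpha+\beta)$-theorem}, Proc. Edinburgh Math. Soc. 12 (1961).

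\bibitem{MR} M. Matolcsi and I. Z. Ruzsa, \emph{Sets with no solutions to $x+y=3z$}, European J. Combin. 34 (2013); arXiv:1201.0630.

\bibitem{Nat} M. B. Nathanson, \emph{Sumsets of measurable sets}, Proc. Amer. Math. Soc. 78 (1980), 59--63.

\bibitem{PR} A. Plagne and A. de Roton, \emph{Maximal sets with no solution to $x+y=3z$}, Combinatorica 36 (2016); arXiv:1211.3341.

\bibitem{Ruz} I. Z. Ruzsa, \emph{Diameter of sets and measure of sumsets}, Monatsh. Math. 112 (1991), 323--328.

\end{thebibliography}

\end{document}
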